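\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Greedy Recovery of Sparse Trigonometric Polynomials --\\
A Short Proof without Eigenvalue Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kunis and Rauhut proved that $CM\log(D/\epsilon)$ random samples of a
trigonometric polynomial with $M$ out of $D$ possible frequencies suffice for
Orthogonal Matching Pursuit (OMP) to start with a correct frequency, with
probability at least $1-\epsilon$. Their proof depends on a bound for the
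smallest eigenvalue of a random Gram matrix. We give a proof of a few lines
whose only probabilistic tools are Markov's inequality and the union bound. It
covers continuous and discrete sampling and lowers the constant from $32.62$
to $16$. The same computation yields their theorem on Thresholding, and shows
that the first $\lfloor\sqrt M\rfloor$ choices of OMP are correct with a number
of samples of the same order.
\end{abstract}

\section{Introduction}

Compressed sensing \cite{CRT,Do,FR} deals with the recovery of vectors having
few non-zero entries from a small number of linear measurements. One of its
model problems asks for the coefficients of a sparse trigonometric polynomial,
given its values at random points. For Basis Pursuit, this problem was treated
by Cand\`es, Romberg and Tao \cite{CRT} when the points lie on a grid, and by
Rauhut \cite{Ra07} when they are drawn from the cube.

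Greedy algorithms were analyzed in this setting by Kunis and Rauhut \cite{KR}.
Their main result has two parts. Thresholding recovers a given polynomial from
a number of samples that is linear in the sparsity, but depends on the dynamic
range of the coefficients. Orthogonal Matching Pursuit (OMP) makes a correct
first choice whatever the dynamic range. The second part has much the harder
proof, because it uses the conditioning of a random Fourier submatrix.

The purpose of this note is to remove that ingredient. A wrong frequency can be
selected only if it beats one particular correct frequency, namely that of the
largest coefficient. This competitor does not depend on the sampling points,
so the comparison concerns a sum of independent real random variables, and one
exponential moment settles it. We obtain both parts of the result with smaller
constants, and the proofs quote nothing from the literature.

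Section \ref{sect:main} fixes the notation, recalls the earlier argument,
states the theorems and discusses related work. The proofs are collected in
Section \ref{sect:proofs}. For the theorem on the first step of OMP, only Lemma
\ref{lem} and Subsection \ref{sect:omp} are needed. Section \ref{sect:concl}
ends with an open question.

\section{Main Results}\label{sect:main}

\subsection{The Setting}

Let $\Gamma\subset\Z^d$ be a set of $D$ frequencies. We write $\Pi_\Gamma(M)$
for the set of polynomials
\[
f(x)=\sum_{k\in\Gamma}c_k e^{ik\cdot x},\qquad c\in\C^\Gamma,
\]
whose support $T=\{k: c_k\neq0\}$ has at most $M$ elements. The sampling points
$x_1,\dots,x_N$ are independent and uniformly distributed, either
\begin{itemize}
\item[(1)] on the cube $[0,2\pi]^d$ (continuous model), or
\item[(2)] on the grid $\frac{2\pi}{m}\{0,\dots,m-1\}^d$, where $m\ge2$ and
$\Gamma\subset\{0,\dots,m-1\}^d$ (discrete model).
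\end{itemize}
In both models the functions $e^{ik\cdot x}$, $k\in\Gamma$, are orthonormal
with respect to the sampling distribution.

Let $\F_X$ be the matrix with columns $\phi_k=(e^{ik\cdot x_\ell})_{\ell=1}^N$,
$k\in\Gamma$, and let $\F_{TX}$ consist of the columns with $k\in T$. The data
are $\ff=(f(x_\ell))_{\ell=1}^N=\F_Xc$. We put $G=N^{-1}\F_X^*\F_X$ and $a=Gc$,
so that
\begin{equation}\label{def:a}
a_k=\frac1N\langle\ff,\phi_k\rangle
=\frac1N\sum_{\ell=1}^N f(x_\ell)e^{-ik\cdot x_\ell},\qquad \E a_k=c_k .
\end{equation}

\emph{Thresholding} selects the $M$ indices with the largest $|a_k|$ and
computes the coefficients on them by a least squares fit to $\ff$.

\emph{OMP} starts from $S=\emptyset$ and the residual $r=\ff$. In each
iteration it adds to $S$ an index maximizing $|\langle r,\phi_k\rangle|$. It
then replaces $r$ by $\ff$ minus the orthogonal projection of $\ff$ onto the
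span of the $\phi_k$, $k\in S$. In particular, its first index maximizes
$|a_k|$. Both algorithms may break ties arbitrarily.

\subsection{Previous results for greedy algorithms}

Kunis and Rauhut \cite[Theorems 2.3 and 2.4]{KR} obtained the conclusions of
Theorems \ref{thm:thresh} and \ref{thm:omp} below under the respective
conditions
\[
N\ge 17.89\,MR^2\log(4D/\epsilon)\qquad\text{and}\qquad
N\ge 32.62\,M\log(8D/\epsilon),
\]
where $R$ is the dynamic range. For OMP they bound $|a_j|$, $j\notin T$, from
above by Bernstein's inequality, and on the support they use
\begin{equation}\label{old}
\max_{k\in T}|a_k|\ \ge\ M^{-1/2}\,
\lambda_{\min}\big(N^{-1}\F_{TX}^*\F_{TX}\big)\,\|c\|_2 .
\end{equation}
The eigenvalue is controlled by a theorem of Gr\"ochenig, P\"otscher and Rauhut
\cite{GPR}, which comes from high matrix moments and the counting of set
partitions developed in \cite{CRT,Ra07}. The extension to noisy samples in
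\cite{Ra08} takes the same route. Today the combinatorics can be replaced by a
matrix Chernoff or Bernstein inequality, see \cite{Tr} and
\cite[Chapter 12]{FR}. This gives the shortest earlier proof known to us. It
still needs a concentration theorem for matrices in addition to the scalar one.

\subsection{Recovery results}

Throughout, $0<\epsilon<1$ and the sampling points follow either of the two
models. We begin with Thresholding.

\begin{Theorem}\label{thm:thresh}
Suppose that $f\in\Pi_\Gamma(M)$ has support $T$ of size $M\ge1$, and let
$R=\max_{k\in T}|c_k|/\min_{k\in T}|c_k|$. If
\[
N\ \ge\ 16\,MR^2\log(4D/\epsilon),
\]
then Thresholding returns $T$ and $c$ with probability at least $1-\epsilon$.
\end{Theorem}

To pass from $T$ to $c$ one needs $\F_{TX}$ to be injective. This point is left
implicit in \cite{KR}, and we include a proof. The next statement is the one
for which \eqref{old} was used.

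\begin{Theorem}\label{thm:omp}
Suppose that $f\in\Pi_\Gamma(M)$ is non-zero and has support $T$. If
\[
N\ \ge\ 16\,M\log(4D/\epsilon),
\]
then the first index chosen by OMP lies in $T$ with probability at least
$1-\epsilon$.
\end{Theorem}

The proof shows that $M$ may be replaced here by $\|c\|_1/\|c\|_\infty\le M$.
For geometrically decaying coefficients this ratio is bounded independently of
the sparsity.

\subsection{Beyond the first iteration}

From the second iteration on, the coefficients of the residual depend on the
sampling points. This is where the analysis in \cite{KR} stops, see Remark 3.4
there. Comparison with the largest coefficient carries somewhat further.

\begin{Theorem}\label{thm:more}
Suppose that $f\in\Pi_\Gamma(M)$ has support $T$, and let $s$ be an integer
with $1\le s\le|T|$. If
\[
N\ \ge\ 192\,\max\{M,s^2\}\log(8DM/\epsilon),
\]
then the first $s$ indices chosen by OMP all lie in $T$ with probability at
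least $1-\epsilon$.
\end{Theorem}

Since we may assume $M\le D$, a constant multiple of $M\log(8D/\epsilon)$
samples covers all $s\le\sqrt M$. The three theorems are non-uniform: the
polynomial is fixed before the points are drawn.

\subsection{Related Work}

{\bf Entrywise estimates.}
Our argument is closest to the analysis of Thresholding in
\cite[Section 3.1]{KR}, where each $|a_k-c_k|$ is bounded by Bernstein's
inequality; see \cite{RSV} for other random matrices. Our proof that
Thresholding finds $T$ is a one-sided version of that analysis. The main
observation of this note is that such scalar estimates also suffice for OMP.
Indeed, applied with the largest coefficient in place of the smallest, the
estimates of \cite{KR} would already give Theorem \ref{thm:omp} with the
constant $17.89$. We have not seen this recorded. Lemma \ref{lem} is an
instance of Bernstein's classical exponential moment method \cite{Be}.

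{\bf The largest coefficient.}
Testing against the largest coefficient is familiar from the deterministic
analysis of OMP by coherence, see e.g.~\cite{DET}. For random Fourier matrices
that approach requires a number of samples quadratic in $M$
\cite[Theorem 2.7]{KR}. Control of the residual in $\ell^\infty$ also drives
the sparse Fourier algorithms of Indyk and Kapralov \cite{IK} and of Nakos,
Song and Wang \cite{NSW}. The latter reuse samples by rounding the residual
into a small family of vectors independent of the samples. The truncations in
the proof of Theorem \ref{thm:more} serve a similar purpose, without changing
the algorithm.

{\bf Complete runs of OMP.}
All iterations have been analyzed for matrices with independent columns
\cite{TG} and for random supports \cite{RS}. Under a restricted isometry
condition, Zhang \cite{Zh} proved recovery after a constant multiple of $M$
iterations, with wrong indices allowed along the way.

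\section{Proofs}\label{sect:proofs}

To pass from moduli to real parts we use the set $W=\{\pm1\pm i\}$ of four
numbers of modulus $\sqrt2$. It satisfies
\begin{equation}\label{W}
|z|\ \le\ |\re z|+|\im z|\ =\ \max_{w\in W}\re(wz),\qquad z\in\C .
\end{equation}
The following estimate is the only concentration inequality we need.

\begin{lemma}\label{lem}
Let $K>0$ and $0<\delta\le1$. Fix $b,c\in\C^\Gamma$ with $\|b\|_1\le1$,
$\|c\|_\infty\le1$ and $\|c\|_1\le K$, and let $a=Gc$. Then
\[
\P\Big(\re\sum_{k\in\Gamma}b_k(a_k-c_k)\ge\delta\Big)
\ \le\ \exp\Big(-\frac{3N\delta^2}{8K}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{def:a} the event is $\sum_{\ell}(Y_\ell-\E Y_\ell)\ge N\delta$, with
the independent variables
$Y_\ell=\re\big(f(x_\ell)\sum_k b_ke^{-ik\cdot x_\ell}\big)$. Since
$|Y_\ell|\le|f(x_\ell)|$, we have $|Y_\ell|\le K$ and
$\E Y_\ell^2\le\|c\|_2^2\le K$. For $|u|\le3/4$ the exponential series gives
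$e^u\le1+u+\frac{u^2}2\sum_{n\ge0}(|u|/3)^n\le1+u+\frac23u^2$. Hence, for
$t=3\delta/(4K)$,
\[
\E e^{tY_\ell}\ \le\ 1+t\,\E Y_\ell+\tfrac23t^2K
\ \le\ \exp\big(t\,\E Y_\ell+\tfrac23t^2K\big).
\]
By Markov's inequality and independence, the event has probability at most
$\exp(-Nt\delta+\frac23Nt^2K)=\exp(-3N\delta^2/(8K))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:thresh}}

Scale $f$ so that $\|c\|_\infty=1$, and put $\delta=1/(\sqrt6R)$. By Lemma
\ref{lem} with $K=M$, each of the $4(D-M)+M$ inequalities
\[
\re(wa_j)<\sqrt2\,\delta\quad(j\notin T,\ w\in W),\qquad
\re\Big(\frac{\overline{c_k}}{|c_k|}(c_k-a_k)\Big)<\delta\quad(k\in T)
\]
fails with probability at most $p=e^{-N/(16MR^2)}$. If all of them hold, then
\eqref{W} and $1+\sqrt2<\sqrt6$ give
\[
|a_j|<\sqrt2\,\delta<R^{-1}-\delta\le|c_k|-\delta<|a_k|
\qquad(j\notin T,\ k\in T).
\]
So Thresholding selects $T$, and it returns $c$ if $\F_{TX}$ is injective.

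For injectivity we use the coupon collector argument. Let $P_\ell$ be the
orthogonal projection of $\C^T$ onto the kernel of the first $\ell$ rows of
$\F_{TX}$, and let $n_\ell$ be its rank, so $n_0=M$. Condition on these rows
and write the next one as $v^*$. Then $\|P_\ell v\|_2^2\le M$, while
$\E\|P_\ell v\|_2^2=n_\ell$ because $\E vv^*=I$. Thus $P_\ell v\ne0$ with
probability at least $n_\ell/M$, and in that case $n_{\ell+1}=n_\ell-1$. It
follows that $\E n_{\ell+1}\le(1-1/M)\E n_\ell$, whence
$\P(n_N\ge1)\le Me^{-N/M}\le Mp$.

The total probability of failure is at most $(4D-2M)p\le\epsilon$. \qed

\subsection{Proof of Theorem \ref{thm:omp}}\label{sect:omp}

Divide $f$ by a coefficient $c_k$ of largest modulus, so that
$c_k=1=\|c\|_\infty$ and $\|c\|_1\le M$. If OMP starts with $j\notin T$, then
$|a_j|\ge|a_k|\ge\re a_k$, so by \eqref{W} we have $\re(wa_j-a_k)\ge0$ for some
$w\in W$. As $c_j=0$ and $c_k=1$, this reads
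\[
\re\Big(\frac{w}{\sqrt6}(a_j-c_j)-\frac1{\sqrt6}(a_k-c_k)\Big)
\ \ge\ \frac1{\sqrt6}.
\]
Since $|w|+1<\sqrt6$, Lemma \ref{lem} bounds the probability of this event by
$e^{-N/(16M)}$ for each fixed pair $(j,w)$. There are fewer than $4D$ pairs,
and $4De^{-N/(16M)}\le\epsilon$. \qed

\subsection{Proof of Theorem \ref{thm:more}}

Let $v$ be a fixed vector with $\|v\|_\infty\le1$ and $\|v\|_1\le K$, and let
$0<\eta\le1$. Lemma \ref{lem} with $\delta=\eta/\sqrt2$, together with
\eqref{W} and the union bound, gives
\begin{equation}\label{sup}
\P\big(\|(G-I)v\|_\infty\ge\eta\big)\ \le\
4D\exp\Big(-\frac{3N\eta^2}{16K}\Big).
\end{equation}
For $\tau\in\{|c_k|:k\in T\}$, let $c^\tau$ be the vector $c$ with all entries
of modulus greater than $\tau$ set to zero. We apply \eqref{sup} to the vectors
$c^\tau/\tau$ with $K=M$, and to the unit vectors $e_k$, $k\in T$, with $K=1$.
These are at most $2M$ fixed vectors. By the assumption on $N$, with
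probability at least $1-\epsilon$,
\begin{equation}\label{good}
\|(G-I)c^\tau\|_\infty<\frac\tau6\quad\text{and}\quad
\|(G-I)e_k\|_\infty<\frac1{6s}\qquad\text{for all such $\tau$ and $k$.}
\end{equation}

Assume \eqref{good}, and suppose that the indices chosen so far form a set
$S\subset T$ with $|S|<s$. The residual is $\F_Xu$ for a vector $u$ that agrees
with $c$ outside $S$, and the next index maximizes $|(Gu)_j|$. Put
$\tau=\max_{k\in T\setminus S}|c_k|$, so that $0<\tau\le\|u\|_\infty$. The
vector $u-c^\tau$ is supported on $S$, and its entries have modulus at most
$2\|u\|_\infty$. Therefore
\[
\|Gu-u\|_\infty\ <\ \frac\tau6+\frac{2|S|\,\|u\|_\infty}{6s}
\ \le\ \frac{\|u\|_\infty}2 .
\]
Hence $|(Gu)_j|$ is less than $\|u\|_\infty/2$ for $j\notin T$, and exceeds
this value at an index where $|u_j|$ is largest. So the next index lies in $T$,
and the theorem follows by induction. \qed

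\section{Conclusions and future work}\label{sect:concl}

The non-uniform results of \cite{KR} need no eigenvalue estimate. The choices
made by both algorithms are governed by one scalar inequality, which uses only
that the exponentials are orthonormal and bounded by one. The proofs therefore
apply unchanged to the characters of any compact abelian group.

On the basis of experiments, Kunis and Rauhut suggested that
$CM\log(D/\epsilon)$ samples make all $M$ choices of OMP correct. We do not
prove this. The restriction to $\sqrt M$ iterations at this sample size comes
from estimating $(G-I)(u-c^\tau)$ by the triangle inequality. To go further
along these lines one would have to find cancellation among the columns that
OMP has already selected.

\end{document}
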